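\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Qr}{Q_{max}^r}
\newcommand{\Ql}{Q_{max}^l}
\newcommand{\Qs}{Q_\sigma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mtwo}{\mathcal{M}_{2^\infty}(K)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PT}{\mathcal{S}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\inv}{\operatorname{inv}}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rema}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Example}

\begin{document}
\title[Maximal algebras of quotients of path algebras]{The classification of maximal algebras of quotients of path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S88; Secondary 16S85, 16E50, 37A20}
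\keywords{Leavitt path algebra, path algebra, maximal algebra of quotients, regular self-injective ring, generic dynamics}

\begin{abstract}
For every countable graph we determine the maximal algebra of right quotients of the path algebra, and the maximal
right, left and symmetric algebras of quotients of the Leavitt path algebra. They are classified up to isomorphism
by a list of numbers which is read from the graph. In particular, all simple Leavitt path algebras of countable
graphs with zero socle, all prime ultramatricial algebras with zero socle and all noncommutative free algebras of
countable rank over a given field have the same maximal algebra of right quotients.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The Leavitt path algebra $L_K(E)$ of a graph $E$ over a field $K$ was introduced in \cite{AA,AMP} as an algebraic
analogue of a graph $C^*$-algebra; the book \cite{AAS} gives an account of the theory. It contains the path algebra
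$KE$, and Siles Molina proved in \cite[Proposition 2.2]{S} that it is an algebra of right quotients of $KE$. The two
algebras therefore share their maximal algebra of right quotients, and one would like to know what this algebra is
and how much of the graph it remembers.

For a finite acyclic graph it is $L_K(E)$ itself, a finite product of matrix algebras (see Ortega \cite{O}). Siles
Molina \cite[Theorem 4.4 and Corollary 4.6]{S} treated the countable row-finite graphs in which every vertex
connects to a line point, showing that the maximal algebras of quotients are then those of the socle. Aranda Pino
and Va\v s \cite{AV} dealt with the finite graphs in which no cycle has an exit; here matrices over $K(x)$ appear as
well. For an arbitrary finite graph, Ara and Brustenga \cite[Remark 4.3]{AB} identified the maximal flat epimorphic
algebra of quotients, but this algebra is self-injective only when no cycle has an exit \cite{AV}. Finally, dense
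ideals of $L_K(E)$ generated by distinguished sets of vertices were found by Corrales Garc\'{\i}a et al.\ \cite{CMMSS}
and by Cam et al.\ \cite{CGKS}. They reduce the problem to certain ideals. To our knowledge, the maximal algebras of
quotients of those ideals have been classified only when the ideals are sums of matrix algebras over $K$ or
$K[x,x^{-1}]$.

In this paper we solve the problem for all countable graphs, row-finite or not. We attach to $E$ a list
$\inv(E)=((a_n),(b_n),d,\varepsilon,\delta)$, where $1\le n\le\infty$, the entries $a_n,b_n,d$ are countable
cardinals and $\varepsilon,\delta\in\{0,1\}$ (Definition \ref{invariant}). We prove that
\begin{align*}
\Qr(KE)\cong{}&\prod_n \mathrm{CFM}_n(K)^{a_n}\times\prod_n \mathrm{CFM}_n(K(x))^{b_n}\times \Qr(\Mtwo)^d\\
&\times \Qr(C\otimes\M_\infty(K))^\varepsilon\times \Qr(C\otimes \Mtwo)^\delta
\end{align*}
(Theorem \ref{structure}). Here $\mathrm{CFM}_n$ stands for column-finite $n\times n$ matrices, $\Mtwo$ is the direct
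limit of the algebras $\M_{2^k}(K)$ under the maps $a\mapsto\mathrm{diag}(a,a)$, and $C$ is the algebra of locally
constant functions from the Cantor set to $K$. The corresponding formula holds for the maximal left and the maximal
symmetric algebras of quotients of $L_K(E)$. In each case $\inv(E)$ is a complete isomorphism invariant (Theorem
\ref{classification}), and all its nonzero values occur. The graphs of \cite[Theorem 4.4]{S} are those for which
only the first product is present. That theorem also makes a reduction for the Martindale and the graded algebras of
quotients, which we do not classify (see Remark \ref{martindale}).

The main point is that each of the last three factors is a single algebra, whatever the graph that produces it. For
instance,
$$\Qr(K\langle x,y\rangle)\cong \Qr(L_K(1,n))\cong\Qr(\Mtwo)\qquad (2\le n\le\infty).$$
In Section 5 we show that the same algebra is obtained from every prime ultramatricial algebra with zero socle and
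from a large class of Steinberg algebras. This is a type III counterpart of the uniqueness theorem of Ara and
Claramunt \cite{AC} for rank completions of ultramatricial algebras. That maximal algebras of quotients are often
directly infinite, even for locally finite-dimensional algebras, has long been known; see Hannah and O'Meara
\cite{HO}.

The idea behind the proof comes from generic dynamics. Sullivan, Weiss and Wright \cite{SWW} proved that, modulo
meager sets, there is only one ergodic countable equivalence relation on a perfect Polish space, and they applied
this to monotone complete $C^*$-algebras (see also \cite{SW}). We show that maximal algebras of quotients likewise
ignore meager sets (Lemma \ref{dense}). The dynamical content of Theorem \ref{typeIII} is, in the ergodic case, that
of their theorem. Since graphs also give rise to non-ergodic relations, we include a proof which covers both cases.

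We now fix the terminology. A \emph{graph} $E=(E^0,E^1,r,s)$ has a nonempty countable set of vertices and a
countable set of edges. Vertices count as paths of length zero, and $KE$ has the finite paths as a basis. The algebra
$L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ ($e\in E^1$), subject to
$$s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),$$
and to $v=\sum_{s(e)=v}ee^*$ whenever $v$ emits a finite nonzero number of edges. It is $\mathbb Z$-graded, it is
spanned by the elements $\mu\nu^*$, where $\mu,\nu$ are paths with the same range, and it has the $K$-linear
involution $\mu\nu^*\mapsto\nu\mu^*$. The graph with one vertex and $n$ loops gives the free algebra of rank $n$ and
the Leavitt algebra $L_K(1,n)$.

A vertex $v$ \emph{connects to} $w$ if some path goes from $v$ to $w$, and $T(v)$ is the set of all such $w$. A set
$H\subseteq E^0$ is \emph{hereditary} if $T(v)\subseteq H$ for all $v\in H$. We write $I(H)$ for the ideal of $L_K(E)$
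generated by $H$. A vertex $v$ is a \emph{line point} if no vertex of $T(v)$ lies on a cycle or emits more than one
edge. A \emph{maximal path} is an infinite path or a finite path whose range is a sink. For $H$ hereditary, $X_H$
denotes the set of maximal paths which pass through a vertex of $H$.

Isomorphisms and tensor products are over $K$. For $1\le n\le\infty$, the algebras of $n\times n$ matrices over $D$
which have finitely many nonzero entries, which are column-finite, and which are row- and column-finite are denoted
by $\M_n(D)$, $\mathrm{CFM}_n(D)$ and $\mathrm{RCFM}_n(D)$. We use the following known facts.

\begin{lem}\label{known}
Let $E$ be a graph.
\begin{enumerate}
\item[(i)] {\rm\cite[Theorem 2.2.11]{AAS}} For every nonzero $p\in L_K(E)$ there are paths $\mu,\eta$ such that
$\mu^*p\eta$ is a nonzero scalar multiple of a vertex or a nonzero Laurent polynomial in a cycle without exits.
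\item[(ii)] {\rm\cite[Lemma 2.4.1]{AAS}, \cite[Section 1]{CMMSS}} If $H$ is hereditary, $I(H)$ is spanned by the
$\mu\nu^*$ with $r(\mu)=r(\nu)\in H$. If the sets $H_j$ are hereditary and pairwise disjoint, then
$I(\bigcup_jH_j)=\bigoplus_jI(H_j)$.
\item[(iii)] {\rm\cite[Lemma 2.7.1]{AAS}} If $H$ is the vertex set of a cycle $c$ without exits, then
$I(H)\cong\M_n(K[x,x^{-1}])$, where $n$ is the number of paths which end at $s(c)$ and do not contain all the edges
of $c$.
\end{enumerate}
\end{lem}

In (iii) we have $n=|X_H|$, by means of the bijection $\mu\mapsto\mu ccc\cdots$.

\section{Algebras of quotients}

All the algebras we localize have zero left and right annihilators. An algebra $B\supseteq A$ is an \emph{algebra of
right quotients} of $A$ if for all $p,q\in B$ with $p\ne0$ there is $a\in A$ such that $pa\ne0$ and $qa\in A$.
Algebras of left quotients are defined symmetrically, and we say \emph{two-sided} when both conditions hold.

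We recall some standard facts from \cite{U} and \cite[\S\S13--14]{Lam}. These relations are transitive. If $B$ is an
algebra of right quotients of $A$, then $\Qr(B)=\Qr(A)$, and $B$ is commutative if $A$ is. One has
$\Qr(\bigoplus_jA_j)=\prod_j\Qr(A_j)$. If $A$ is von Neumann regular, then $\Qr(A)$ is regular and right
self-injective. The \emph{maximal symmetric algebra of quotients} $\Qs(A)$ is the largest subalgebra of $\Qr(A)$
which contains $A$ and is an algebra of left quotients of $A$ (see \cite{Lan}; if $A$ has no identity, apply the
unital case to $A+K1$).

\emph{From now on, $Q$ denotes any one of $\Qr$, $\Ql$ and $\Qs$.}

\begin{lem}\label{formal}
\begin{enumerate}
\item[(i)] If $B$ is a two-sided algebra of quotients of $A$, then $Q(B)\cong Q(A)$.
\item[(ii)] $Q(\bigoplus_jA_j)\cong\prod_jQ(A_j)$.
\item[(iii)] For a field $D\supseteq K$ and $1\le n\le\infty$, we have $\Qr(\M_n(D))=\mathrm{CFM}_n(D)$ and
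$\Qs(\M_n(D))=\mathrm{RCFM}_n(D)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i) and (ii) only $\Qs$ needs an argument.

(i). Inside $\Qr(A)=\Qr(B)$ we have $B\subseteq\Qs(A)$. Hence $\Qs(A)$ is an algebra of left quotients of $B$, and
$\Qs(A)\subseteq\Qs(B)$. Transitivity gives the other inclusion.

(ii). Put $A=\bigoplus_jA_j$. Clearly $\prod_j\Qs(A_j)$ is an algebra of left quotients of $A$. Conversely, let
$p,q\in\Qs(A)$ with $p_j\ne0$. Choose $b\in A_j$ with $pb\ne0$, and then $a\in A$ with $apb\ne0$ and $aq\in A$. Then
$a_jp_j\ne0$ and $a_jq_j\in A_j$. So the $j$-th projection of $\Qs(A)$ lies in $\Qs(A_j)$.

(iii). The algebra $\mathrm{CFM}_n(D)$ is right self-injective and contains $\M_n(D)$ as a left ideal with zero left
annihilator. This gives the first equality. The algebra $\mathrm{RCFM}_n(D)$ contains $\M_n(D)$ as an ideal with zero
annihilators, so it lies in $\Qs(\M_n(D))$. Conversely, let $q\in\Qs(\M_n(D))$. For each $i$ there is $a\in\M_n(D)$
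with $ae_{ii}\ne0$ and $ae_{ii}q\in\M_n(D)$, so the $i$-th row of $q$ is finite.
\end{proof}

The next result combines \cite[Proposition 2.2]{S} with the density criterion of \cite[Section 1]{CMMSS}. We give
the short proof, which allows infinite emitters.

\begin{prop}\label{quot}
Let $H$ be a hereditary set to which every vertex connects. Then $L_K(E)$ is an algebra of right quotients of $KE$
and a two-sided algebra of quotients of $I(H)$.
\end{prop}
\begin{proof}
Let $p,q\in L_K(E)$ with $p\ne0$, and take $u=\mu^*p\eta$ as in Lemma \ref{known}(i). Put $v=r(\eta)$. The nonzero
homogeneous components of $u$ are invertible in $vL_K(E)v$. Hence $u\lambda\ne0$, and so $p\eta\lambda\ne0$, for every
path $\lambda$ with source $v$.

Write $q=\sum_ik_i\alpha_i\beta_i^*$. Choose $\lambda$ with range in $H$ so that $\rho=\eta\lambda$ either ends at a
sink or is longer than all the $\beta_i$. Each $\beta_i^*\rho$ is then zero or a path. Thus $p\rho\neq0$, and both
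$\rho$ and $q\rho$ lie in $KE\cap I(H)$. This proves the right-sided assertions. The left-sided one follows because
$I(H)^*=I(H)$.
\end{proof}

We say that $T(v)$ is \emph{directed} if any two of its vertices connect to a common vertex. Consider the following
five sets of vertices:
\begin{itemize}
\item $P_l$ is the set of line points.
\item $P_c$ is the set of vertices which lie on cycles without exits.
\item $P_b$ is the set of $v$ such that $T(v)\cap P_l=\emptyset$ and every vertex of $T(v)$ is the range of exactly
one path with source $v$.
\item $P_m$ is the set of $v$ such that $T(v)$ is directed and disjoint from $P_l\cup P_c$.
\item $P_r$ is the set of $v$ such that $T(v)$ is disjoint from $P_l\cup P_c\cup P_b\cup P_m$.
\end{itemize}
The subscripts of the last three stand for branching, merging and residual.

\begin{lem}\label{five}
These sets are hereditary and pairwise disjoint, and every vertex connects to their union. The set $T(v)$ is directed
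if $v\in P_l\cup P_c\cup P_m$, and it is not directed if $v\in P_b\cup P_r$.
\end{lem}
\begin{proof}
Heredity, and directedness for the first three sets, follow from the definitions. If $v\in P_b$, then $T(v)$ contains
no cycle. As $v$ is not a line point, some vertex of $T(v)$ emits two different edges, and by uniqueness of paths
their ranges do not connect to a common vertex. If $v\in P_r$ and $T(v)$ were directed, then $v\in P_m$, which is
excluded. Disjointness is now clear. A vertex which connects to none of the first four sets belongs to $P_r$.
\end{proof}

By directedness, $T(v)\cap T(w)\ne\emptyset$ defines an equivalence relation on each of $P_l$, $P_c$ and $P_m$, and its
classes are hereditary. The classes in $P_c$ are the vertex sets of the cycles without exits.

\begin{defi}\label{invariant}{\rm
The \emph{blocks} of $E$ are the equivalence classes in $P_l$, $P_c$ and $P_m$, together with those of the sets $P_b$
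and $P_r$ which are nonempty. We put $\inv(E)=((a_n),(b_n),d,\varepsilon,\delta)$, where, for $1\le n\le\infty$:
\begin{itemize}
\item $a_n$ is the number of blocks $H\subseteq P_l$ with $|X_H|=n$;
\item $b_n$ is the number of blocks $H\subseteq P_c$ with $|X_H|=n$;
\item $d$ is the number of blocks contained in $P_m$;
\item $\varepsilon=1$ if $P_b\ne\emptyset$, and $\varepsilon=0$ otherwise;
\item $\delta=1$ if $P_r\ne\emptyset$, and $\delta=0$ otherwise.
\end{itemize}}
\end{defi}

\begin{corol}\label{product}
$\Qr(KE)=\Qr(L_K(E))$, and $Q(L_K(E))\cong\prod_HQ(I(H))$, where $H$ runs over the blocks of $E$.
\end{corol}
\begin{proof}
Apply Proposition \ref{quot} to the union of the blocks, and use Lemmas \ref{known}(ii) and \ref{formal}.
\end{proof}

\section{Partial transformations modulo meager sets}

A \emph{system} $(X,\Sigma)$ consists of a nonempty Polish space $X$ and a countable set $\Sigma$ of homeomorphisms
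between open subsets of $X$, such that $\Sigma$ is closed under composition and inversion and the domains of its
members form a base of the topology. These domains are called \emph{basic sets}. The \emph{orbit} of $x$ consists of
the points $\sigma(x)$, $\sigma\in\Sigma$. A set is \emph{invariant} if it is a union of orbits, and the
\emph{saturation} of a set is the union of the orbits which meet it. Saturation preserves open sets, Borel sets and
meager sets. We use two facts from \cite[\S8]{K}: nonempty open sets are nonmeager, and a nonmeager Borel set is
comeager in some nonempty open set.

A \emph{partial transformation} is an injective map $\varphi\colon B\to X$, where $B$ is a countable union of Borel
sets on each of which $\varphi$ agrees with a member of $\Sigma$. Composites and inverses of partial transformations
are partial transformations. We let $\varphi$ act on the vector space with basis $X$, sending the basis vector $x$ to
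$\varphi(x)$ if $x\in B$ and to $0$ otherwise. The span of these operators is an algebra, with the involution
$\varphi^*=\varphi^{-1}$ given by transposition of matrices. Its elements preserve the span of each orbit. Hence
those which kill all basis vectors outside some meager set (which may be taken invariant) form a $*$-ideal. We denote
the quotient algebra by $R=R(X,\Sigma)$.

Let $\PT\subseteq R$ be the set of classes of partial transformations. We also write $\Sigma$ for its image in $\PT$,
and we denote the span of this image by $A(X,\Sigma)$. The classes $1_B$ of the identity maps of Borel sets form a
Boolean algebra $\B\subseteq\PT$ with countable joins. Every nonzero element of $\B$ dominates $1_V$ for some nonempty
basic set $V$. In particular, every family of nonzero orthogonal elements of $\B$ is countable.

The \emph{domain} and the \emph{range} of $\varphi\in\PT$ are $\varphi^*\varphi$ and $\varphi\varphi^*$. Its
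\emph{restrictions} are the elements $\varphi e$ with $e\in\B$; note that $e\varphi=\varphi(\varphi^*e\varphi)$ is one
of them. Countably many elements of $\PT$ with orthogonal domains and orthogonal ranges have a union in $\PT$, obtained
after discarding an invariant meager set.

A subset $\Delta\subseteq\PT$ which contains $0$ and is closed under products and $*$ is called \emph{dense} if every
nonzero element of $\PT$ has a nonzero restriction in $\Delta$. The set $\Sigma\cup\{0\}$ is dense. Indeed, a nonzero
$\varphi\in\PT$ agrees with some $\sigma\in\Sigma$ on a nonmeager Borel set, so $\varphi1_V=\sigma1_V$ for some nonempty
basic set $V$ contained in the domain of $\sigma$.

\begin{lem}\label{dense}
If $\Delta$ is dense, then $R$ is a two-sided algebra of quotients of the span $K\Delta$. Consequently
$Q(A(X,\Sigma))\cong Q(R)\cong Q(K\Delta)$.
\end{lem}
\begin{proof}
Let $0\ne p\in R$, and let $W$ be the union of the basic sets $V$ with $p1_V=0$. This union is countable, so
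$p1_W=0$ and therefore $e=1-1_W\ne0$. If $0\ne f\le e$, then $pf\ne0$. For otherwise $p1_V=0$ for a nonempty basic set
$V$ with $1_V\le f$, and then $1_V\le1_W$, a contradiction.

Now let $q=\sum_{i=1}^nk_i\varphi_i$ with $\varphi_i\in\PT$. We choose nonzero elements $e\ge f_0\ge\dots\ge f_n$ of
$\B\cap\Delta$ with $\varphi_if_i\in\Delta$. Take for $f_0$ a nonzero restriction of $e$ in $\Delta$. If
$\varphi_if_{i-1}=0$, put $f_i=f_{i-1}$. Otherwise put $f_i=\psi^*\psi$, where $\psi\in\Delta$ is a nonzero restriction
of $\varphi_if_{i-1}$. Then $f_n\in K\Delta$, $pf_n\ne0$ and $qf_n\in K\Delta$. The left-sided condition follows by
applying the involution, and the last assertion follows from Lemma \ref{formal}(i).
\end{proof}

Let $\ZZ\subseteq\B$ be the Boolean algebra of classes of invariant Borel sets. Its elements are central in $R$. The
\emph{cover} $\cc(e)\in\ZZ$ of $e=1_B$ is the class of the saturation of $B$; thus
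$\cc(e)=\bigvee_{\sigma\in\Sigma}\sigma^*e\sigma$. Covers commute with countable joins, $\cc(ze)=z\cc(e)$ for $z\in\ZZ$,
and the domain and range of an element of $\PT$ have the same cover.

Let $\ZZ_0$ be the countable Boolean subalgebra of $\ZZ$ generated by the covers of the basic sets, and let $C_0$ be
its linear span. Every nonzero element of $\ZZ$ dominates a nonzero element of $\ZZ_0$. Since there is only one
countable atomless Boolean algebra,
\begin{equation}\label{centre}
C_0=K\ \text{ if }\ \ZZ=\{0,1\},\qquad C_0\cong C\ \text{ if $\ZZ$ is atomless.}
\end{equation}

We write $e\sim f$ if $e$ and $f$ are the domain and the range of an element of $\PT$. We call $e\in\B$
\emph{abelian} if any two orthogonal elements below $e$ have orthogonal covers. The following lemma is a form of the
well-known compressibility of countable equivalence relations modulo meager sets (compare \cite{SWW}).

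\begin{lem}\label{comparison}
Suppose that $\B$ has no nonzero abelian elements, and let $e,f\in\B$.
\begin{enumerate}
\item[(i)] There are orthogonal $e',e''\in\B$ with $e=e'+e''$ and $\cc(e')=\cc(e'')=\cc(e)$.
\item[(ii)] If $\cc(e)=\cc(f)$, then $e\sim f$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). Take a maximal family of pairs $(x_i,y_i)$ of nonzero orthogonal elements below $e$ such that
$\cc(x_i)=\cc(y_i)$ and the covers $\cc(x_i)$ are pairwise orthogonal. The family is countable; put
$z=\bigvee_i\cc(x_i)$. If $(1-z)e\ne0$, this element is not abelian, so it dominates orthogonal elements $x,y$ with
$w=\cc(x)\cc(y)\ne0$. The pair $(wx,wy)$ then enlarges the family, which is impossible. Hence $\cc(e)=z$. Take
$e'=\bigvee_ix_i$ and $e''=e-e'$, and note that $e''\ge\bigvee_iy_i$.

(ii). We may assume $e\neq0$. Repeated use of (i) gives orthogonal elements $f_1,f_2,\ldots$ below $f$, all with cover
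$\cc(f)$. Let $p_1,p_2,\ldots$ list the nonzero elements $1_V\le e$ with $V$ basic. Since $p_n\le\cc(f_n)$, there is
$\sigma_n\in\Sigma$ with $q_n=p_n\sigma_n^*f_n\sigma_n\ne0$. We have $\bigvee_nq_n=e$, because otherwise
$e-\bigvee_nq_n$ would dominate some $p_n$, and hence $q_n$.

Put $q_n'=q_n\prod_{k<n}(1-q_k)$. The elements $\sigma_nq_n'$ have orthogonal domains $q_n'$ with join $e$, and the range
of $\sigma_nq_n'$ lies below $f_n$. Their union has domain $e$ and range below $f$. By symmetry, some element of $\PT$
has domain $f$ and range below $e$. After discarding an invariant meager set, these are injections in both directions
between two Borel sets. The Schr\"oder--Bernstein bijection is obtained by gluing Borel restrictions of one injection
and of the inverse of the other, so it is a partial transformation.
\end{proof}

\begin{theor}\label{typeIII}
Suppose that $\B$ has no nonzero abelian elements. Then there is a dense set $\Delta$ with
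$K\Delta\cong C_0\otimes\Mtwo$. Hence
$$Q(A(X,\Sigma))\cong Q(C_0\otimes\Mtwo).$$
\end{theor}
\begin{proof}
A \emph{frame} is a finite system of matrix units $(e_{ij})$ in $\PT$ with $e_{ij}^*=e_{ji}$ and $\sum_ie_{ii}=1$.
Every $e_{ii}$ has cover $1$. Suppose that $(f_{kl})_{1\le k,l\le4}$ is a system of matrix units in $\PT$ with
$f_{kl}^*=f_{lk}$ and $\sum_kf_{kk}=e_{11}$. Then the elements
$$e_{(i,k),(j,l)}=e_{i1}f_{kl}e_{1j}$$
form a frame, and $e_{ij}=\sum_ke_{(i,k),(j,k)}$. We call this frame a \emph{refinement} of $(e_{ij})$. Our aim is the
following assertion.

\medskip
$(\ast)$ \emph{Given a frame $(e_{ij})$ and $0\ne\varphi\in\PT$, there are a refinement, a member $u$ of it and
$0\ne z\in\ZZ$ such that $zu$ is a restriction of $\varphi$.}
\medskip

\underline{Step 1.} Put $f=e_{11}$. Choose $i,j$ with $e_{ii}\varphi e_{jj}\ne0$, and put $h=e_{1i}\varphi e_{j1}\ne0$.
We claim that there is a nonzero $t\in\PT$, whose domain and range are orthogonal and lie below $f$, such that $t$ or
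$t^*t$ is a restriction of $h$.

Represent $h$ by a partial transformation, and let $B$ be its set of fixed points, a Borel set. If $B$ is nonmeager,
Lemma \ref{comparison} gives $1_B=e'+e''$ with $e'\sim e''$, and we take $t$ with domain $e'$ and range $e''$. If $B$ is
meager, the rest of the domain of $h$ is covered by the countably many Borel sets $V\cap h^{-1}(V')$, where $V,V'$ are
disjoint basic sets. One of these is nonmeager, and we let $t$ be the restriction of $h$ to it.

\underline{Step 2.} By Lemma \ref{comparison}(i), write $t^*t=p+p'$ with $\cc(p)=\cc(p')=:z\neq0$. Replace $t$ by $tp$,
which still has the property in Step 1, and let $q$ be its range. The element $g=f-p-q$ dominates both $p'$ and
$(1-z)f$, so $\cc(g)=1$. Split $g=g_1+g_2+g_3+g_4$ into orthogonal elements of cover $1$, and put
\begin{align*}
f_1&=p+(1-z)g_1, & f_2&=q+(1-z)g_2,\\
f_3&=g_3+zg_1, & f_4&=g_4+zg_2.
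\end{align*}
These elements are orthogonal, they have cover $1$, and their sum is $f$.

By Lemma \ref{comparison}(ii), there are $w\in\PT$ with domain $g_1$ and range $g_2$, and $v_3,v_4\in\PT$ with domain
$f_1$ and ranges $f_3,f_4$. Put $v_1=f_1$ and $v_2=t+(1-z)w$, so that $v_2\in\PT$ has domain $f_1$ and range $f_2$. The
elements $f_{kl}=v_kv_l^*$ are matrix units with $\sum_kf_{kk}=f$, and
$$zf_{21}=t,\qquad zf_{11}=t^*t.$$
So, for $k=1$ or $k=2$, the element $zf_{k1}$ is a restriction of $h$. Then $ze_{(i,k),(j,1)}$ is a restriction of
$e_{i1}he_{1j}=e_{ii}\varphi e_{jj}$, hence of $\varphi$. This proves $(\ast)$.

\underline{Step 3.} Let $\sigma_1,\sigma_2,\ldots$ list the nonzero elements of $\Sigma$. Start with the frame $\{1\}$
and apply $(\ast)$ to $\sigma_1,\sigma_2,\ldots$ in turn, each time refining the last frame obtained. The spans of these
frames form a chain of unital subalgebras $\M_{4^n}(K)$, whose union $N$ is isomorphic to $\Mtwo$. Let $\Delta$ be the
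set of all $zu$, where $z\in\ZZ_0$ and $u$ belongs to one of the frames. A product of two members of the frames is zero
or a member of the finer frame, so $\Delta$ is closed under products and $*$.

A nonzero element of $\PT$ has some $\sigma_n$ as a restriction, and $\sigma_n$ has a restriction $zu$ as in $(\ast)$.
Choose $0\ne z_0\le z$ in $\ZZ_0$. Then $z_0u\in\Delta$, and $z_0u\ne0$ because $\cc(u^*u)=1$. Thus $\Delta$ is dense.

Finally, suppose that $\sum c_{ij}e_{ij}=0$ for one of the frames, with $c_{ij}\in C_0$. Then $c_{ij}e_{11}=0$. As
$c_{ij}$ is a linear combination of orthogonal elements of $\ZZ_0$ and $\cc(e_{11})=1$, we get $c_{ij}=0$. Hence
$K\Delta=C_0N\cong C_0\otimes N$, and Lemma \ref{dense} completes the proof.
\end{proof}

The opposite situation is simpler.

\begin{prop}\label{typeI}
Suppose that all orbits are infinite, and that some Borel set $D$ meets each orbit at most once and has comeager
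saturation. Then there is a dense set $\Delta$ with $K\Delta\cong C_0\otimes\M_\infty(K)$. Hence
$Q(A(X,\Sigma))\cong Q(C_0\otimes\M_\infty(K))$.
\end{prop}
\begin{proof}
Enumerate $\Sigma$ as $\sigma_1,\sigma_2,\ldots$. For $x\in D$, let $\varphi_i(x)$ be the $i$-th term of the sequence
$\sigma_1(x),\sigma_2(x),\ldots$ after undefined terms and repetitions have been deleted. The conditions
$\sigma_k(x)=\sigma_l(x)$ are Borel, and $D$ meets each orbit at most once. So each $\varphi_i$ is a partial
transformation with domain $D$, and the sets $\varphi_i(D)$ partition the saturation of $D$. Therefore the
$e_{ij}=\varphi_i\varphi_j^*$ are matrix units with $\bigvee_ie_{ii}=1$ and $\cc(e_{ii})=1$.

Put $\Delta=\{ze_{ij}\mid z\in\ZZ_0,\ i,j\ge1\}$. If $0\ne\varphi\in\PT$, then $\psi=e_{ii}\varphi e_{jj}\ne0$ for some
$i,j$. The sets $\varphi_i(D)$ and $\varphi_j(D)$ meet each orbit at most once, so $\psi=ze_{ij}$ with
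$z=\cc(\psi^*\psi)$. Replacing $z$ by a smaller nonzero element of $\ZZ_0$ shows that $\Delta$ is dense. The
isomorphism $K\Delta\cong C_0\otimes\M_\infty(K)$ follows as in Step 3 above.
\end{proof}

To distinguish the resulting algebras we need some of their properties. An idempotent $g$ of a ring $S$ is
\emph{directly finite} if $gS$ is not isomorphic to a proper direct summand of itself. This holds, for example, if
$gSg$ is commutative. A nonzero central idempotent is \emph{primitive} if it is not the sum of two nonzero orthogonal
central idempotents. For the theory of types we refer to \cite[Chapter 10]{G}.

\begin{prop}\label{properties}
Assume the hypotheses of Theorem \ref{typeIII} or those of Proposition \ref{typeI}, and put $S=\Qr(R)$.
\begin{enumerate}
\item[(i)] If $\ZZ=\{0,1\}$, the only central idempotents of $S$ are $0$ and $1$. If $\ZZ$ is atomless, $S$ has no
primitive central idempotents.
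\item[(ii)] In the case of Theorem \ref{typeIII}, $S$ has no nonzero directly finite idempotents; that is, $S$ is of
type {\rm III}.
\item[(iii)] In the case of Proposition \ref{typeI}, every nonzero central idempotent of $S$ dominates a nonzero
idempotent $e$ with $eSe$ commutative; so $S$ is of type {\rm I}.
\end{enumerate}
\end{prop}
\begin{proof}
Put $A=K\Delta$. This algebra is regular and $S=\Qr(A)$, so $S$ is regular and right self-injective. Every
$z\in\ZZ_0$ is central in $S$: for $q\in S$ we have $(zq-qz)a=0$ whenever $a$ and $qa$ lie in $A$, and this forces
$zq=qz$.

Let $g\in S$ be a nonzero idempotent, and choose $0\ne a\in gS\cap A$. Write $a=\sum_iz_ia_i$, where the $z_i\in\ZZ_0$
are nonzero and orthogonal and the $a_i\neq0$ are scalar matrices in a finite set of matrix units. Put $z=z_1$. If the
$(l,k)$ entry of $a_1$ is $\lambda\ne0$, then
\begin{equation}\label{entry}
e_{kl}\,a\,ze_{kk}=\lambda ze_{kk}.
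\end{equation}

(i). If $g$ is central, \eqref{entry} and $ga=a$ give $(gz-z)e_{kk}=0$. Multiplying by matrix units we get
$(gz-z)A=0$, so $z\le g$. Thus every nonzero central idempotent dominates a nonzero element of $\ZZ_0$, and (i)
follows.

(ii). By \eqref{entry}, left multiplication by $a$ embeds $ze_{kk}S$ in $gS$. The image is a direct summand because
$S$ is regular. By Lemma \ref{comparison}, $ze_{kk}$ is equivalent in $R$ to a strictly smaller idempotent. Hence $g$
is not directly finite.

(iii). If $g$ is central, it dominates $e=ze_{11}\neq0$, and $eAe$ is commutative. It suffices to see that $eSe$ is an
algebra of right quotients of $eAe$. Let $p,q\in eSe$ with $p\ne0$, and take $b\in A$ with $pb\ne0$ and $qb\in A$. Then
$pbe_{j1}\ne0$ for some $j$. The element $b'=ebe_{j1}$ lies in $eAe$, and it satisfies $pb'\ne0$ and $qb'\in eAe$.
\end{proof}

\section{Maximal algebras of quotients}

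We return to a graph $E$. For a finite path $\nu$, let $U_\nu$ be the set of maximal paths which begin with $\nu$; it is
never empty. These sets form a base of a Polish topology on the set of maximal paths. To see this, code a maximal path
by its source followed by its edges, and then, if the path is finite, by its range repeated forever. The codes form a
closed subset of $(E^0\cup E^1)^{\mathbb N}$.

Let $H$ be a nonempty hereditary set. Then $X_H$ is open, and the $U_\nu$ with $r(\nu)\in H$ form a base of $X_H$. Let
$\Sigma_H$ consist of the empty map and the homeomorphisms
$$U_\nu\to U_\mu,\qquad \nu x\mapsto\mu x\qquad(r(\mu)=r(\nu)\in H).$$
Then $(X_H,\Sigma_H)$ is a system. Two paths of $X_H$ lie in the same orbit precisely when they have the form $\mu x$ and
$\nu x$. Consequently, for $r(\nu)=v\in H$,
\begin{equation}\label{cover}
\text{the saturation of $U_\nu$ is $X_{T(v)}$.}
\end{equation}
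Moreover, for $v,w\in H$, the open set $X_{T(v)}\cap X_{T(w)}$ is nonempty if and only if $T(v)\cap T(w)\ne\emptyset$.

Let a vertex $v$ act as the identity map of $U_v\cap X_H$, an edge $e$ as the map $x\mapsto ex$ on $U_{r(e)}\cap X_H$, and
$e^*$ as the inverse of this map. These partial transformations satisfy the defining relations of $L_K(E)$. We obtain
a homomorphism $\pi_H\colon L_K(E)\to R(X_H,\Sigma_H)$.

\begin{lem}\label{faithful}
If $H\cap P_c=\emptyset$, then $\pi_H$ maps $I(H)$ isomorphically onto $A(X_H,\Sigma_H)$.
\end{lem}
\begin{proof}
Surjectivity follows from Lemma \ref{known}(ii). Let $0\ne p\in I(H)$, and take $u=\mu^*p\eta$ as in Lemma
\ref{known}(i). Then $0\neq u\in vI(H)v$ for $v=r(\eta)$, so $v$ connects to $H$ by Lemma \ref{known}(ii). Thus $v$ does
not lie on a cycle without exits, since such a cycle would meet $H$. It follows that $u=kv$ with $k\ne0$. As
$U_v\cap X_H$ is a nonempty open set, $\pi_H(u)\ne0$. Therefore $\pi_H(p)\ne0$.
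\end{proof}

\begin{prop}\label{blocks}
Let $H$ be a block of $E$. Then $Q(I(H))\cong Q(A_H)$, where
$$A_H=\begin{cases}
\M_n(K)&\text{if $H\subseteq P_l$ and $|X_H|=n$},\\
\M_n(K(x))&\text{if $H\subseteq P_c$ and $|X_H|=n$},\\
\Mtwo&\text{if $H\subseteq P_m$},\\
C\otimes\M_\infty(K)&\text{if $H=P_b$},\\
C\otimes\Mtwo&\text{if $H=P_r$}.
\end{cases}$$
\end{prop}
\begin{proof}
If $H\subseteq P_c$, use Lemma \ref{known}(iii). Clearing denominators shows that $\M_n(K(x))$ is a two-sided algebra of
quotients of $\M_n(K[x,x^{-1}])$, and Lemma \ref{formal}(i) applies. In the other cases $I(H)\cong A(X_H,\Sigma_H)$ by
Lemma \ref{faithful}.

If $H\subseteq P_l$, the nonempty basic sets are single points and there is only one orbit. The nonempty members of
$\Sigma_H$ are therefore the matrix units indexed by $X_H$, and $I(H)\cong\M_n(K)$.

For the remaining three cases we first determine $C_0$. By \eqref{cover}, every nonzero element of $\ZZ$ dominates the
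class of some $X_{T(v)}$ with $v\in H$. If $H\subseteq P_m$, no two of these classes are orthogonal, so $\ZZ=\{0,1\}$. If
$H=P_b$ or $H=P_r$, then by Lemma \ref{five} each such $T(v)$ contains vertices $u,w$ with $T(u)\cap T(w)=\emptyset$, so
$\ZZ$ is atomless. By \eqref{centre}, $C_0=K$ in the first case and $C_0\cong C$ in the other two.

Suppose that $H=P_b$. Since $H$ contains no sinks and no cycles, each path in $X_H$ is infinite and has infinitely many
different tails. So all orbits are infinite. Choose $V\subseteq H$ maximal such that the sets $T(v)$, $v\in V$, are
pairwise disjoint, and put $D=\bigcup_{v\in V}U_v$. If $\mu x$ and $\nu x$ belong to $D$, then $s(\mu)=s(\nu)$ by the
choice of $V$, and then $\mu=\nu$ by the definition of $P_b$. Thus $D$ meets each orbit at most once. By maximality of
$V$ and \eqref{cover}, the saturation of $D$ meets every nonempty basic set, so it is open and dense. Proposition
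\ref{typeI} gives the result.

Finally, suppose that $H\subseteq P_m$ or $H=P_r$. By Theorem \ref{typeIII} it suffices to show that there are no nonzero
abelian elements. Elements below an abelian element are abelian, so we only need to consider $1_{U_\nu}$, where
$v=r(\nu)\in H$. As $T(v)\cap P_l=\emptyset$ and $v\notin P_b$, there are two different paths $\alpha,\beta$ with source
$v$ and the same range.

We may assume that neither is an initial segment of the other. Indeed, if one is, then $T(v)$ contains a cycle $c$.
This cycle has an exit $f$, because $H\cap P_c=\emptyset$. Base $c$ at $s(f)$, take a path $\lambda$ from $v$ to $s(f)$,
and use $\lambda f$ and $\lambda cf$ instead. Now $U_{\nu\alpha}$ and $U_{\nu\beta}$ are disjoint nonempty open subsets of
$U_\nu$, and they have the same saturation by \eqref{cover}. Hence $1_{U_\nu}$ is not abelian.
\end{proof}

\begin{theor}\label{structure}
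Let $K$ be a field and $E$ a countable graph, with $\inv(E)=((a_n),(b_n),d,\varepsilon,\delta)$. For $Q=\Qr$, $\Ql$ or
$\Qs$,
\begin{align*}
Q(L_K(E))\cong{}&\prod_{1\le n\le\infty}Q(\M_n(K))^{a_n}\times\prod_{1\le n\le\infty}Q(\M_n(K(x)))^{b_n}\\
&\times Q(\Mtwo)^d\times Q(C\otimes\M_\infty(K))^\varepsilon\times Q(C\otimes\Mtwo)^\delta.
\end{align*}
The factors in the first line are algebras of column-finite matrices if $Q=\Qr$, and of row- and column-finite
matrices if $Q=\Qs$.

Moreover, $\Qr(KE)=\Qr(L_K(E))$. In this regular right self-injective algebra, the factors with exponents $d$ and
$\delta$ form the type {\rm III} part, the other factors form the type {\rm I} part, and the type {\rm II} part is zero.
\end{theor}
\begin{proof}
Combine Corollary \ref{product}, Proposition \ref{blocks} and Lemma \ref{formal}(iii). The assertion on types follows
from Proposition \ref{properties}, applied to the systems $(X_H,\Sigma_H)$.
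\end{proof}

\begin{theor}\label{classification}
For countable graphs $E$ and $F$ and any field $K$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\inv(E)=\inv(F)$.
\item[(ii)] $\Qr(KE)\cong\Qr(KF)$.
\item[(iii)] $\Qr(L_K(E))\cong\Qr(L_K(F))$.
\item[(iv)] $\Ql(L_K(E))\cong\Ql(L_K(F))$.
\item[(v)] $\Qs(L_K(E))\cong\Qs(L_K(F))$.
\end{enumerate}
\end{theor}
\begin{proof}
By Theorem \ref{structure}, (i) implies the other conditions and (ii) is equivalent to (iii). The involution gives
$\Ql(L_K(E))\cong\Qr(L_K(E))^{op}$, so (iv) implies (iii). So does (v), because $\Qr(\Qs(A))=\Qr(A)$. It remains to
recover $\inv(E)$ from the $K$-algebra $S=\Qr(L_K(E))$.

By Proposition \ref{properties}(i), the primitive central idempotents of $S$ are exactly the identities of the factors
$\mathrm{CFM}_n(K)$, $\mathrm{CFM}_n(K(x))$ and $\Qr(\Mtwo)$. These algebras are pairwise nonisomorphic. The last one is
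the only one without nonzero directly finite idempotents. For the others, the center distinguishes $K$ from $K(x)$, and
$n$ is the supremum of the sizes of the finite sets of nonzero orthogonal idempotents. So $S$ determines $a_n$, $b_n$
and $d$.

The annihilator of the primitive central idempotents of $S$ is
$$S'=\Qr(C\otimes\M_\infty(K))^\varepsilon\times\Qr(C\otimes\Mtwo)^\delta.$$
By Proposition \ref{properties}(ii) and (iii), $\varepsilon=1$ if and only if $S'$ has a nonzero directly finite
idempotent. Likewise, $\delta=1$ if and only if some nonzero central idempotent of $S'$ dominates no nonzero directly
finite idempotent.
\end{proof}

\begin{exem}{\rm
Each of the following graphs has a single block.
\begin{itemize}
\item An oriented line with $n$ vertices gives $a_n=1$, for $1\le n\le\infty$.
\item A cycle of length $n$ gives $b_n=1$, and a loop fed by an infinite line gives $b_\infty=1$.
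\item The graph $v_1\rightrightarrows v_2\rightrightarrows v_3\rightrightarrows\cdots$ gives $d=1$, and so does a vertex
with two loops.
\item The infinite binary tree, oriented away from its root, gives $\varepsilon=1$.
\item The same tree with every edge doubled gives $\delta=1$.
\end{itemize}
By taking disjoint unions, every list $((a_n),(b_n),d,\varepsilon,\delta)$ other than the zero list is realized by a
countable row-finite graph.}
\end{exem}

When there are finitely many vertices, the invariant is particularly easy to read. A \emph{terminal component} is a
minimal nonempty hereditary set.

\begin{corol}\label{finite}
Suppose that $E^0$ is finite. Let $H_1,\dots,H_k$ be the sinks, $H_1',\dots,H_l'$ the vertex sets of the cycles without
exits, and $d$ the number of remaining terminal components. Put $n_i=|X_{H_i}|$ and $m_j=|X_{H_j'}|$. Then
$$\Qr(KE)\cong\prod_{i=1}^k\mathrm{CFM}_{n_i}(K)\times\prod_{j=1}^l\mathrm{CFM}_{m_j}(K(x))\times\Qr(\Mtwo)^d.$$
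\end{corol}
\begin{proof}
Every block contains a terminal component. If $v$ lies in a terminal component, then $T(v)$ is that component and is
directed. So the component is a sink, a cycle without exits or a subset of $P_m$, and $P_b=P_r=\emptyset$. Different
terminal components are disjoint, hence they lie in different blocks. Every vertex of a block connects to the terminal
component in that block, and along a line the sink is eventually reached; so the numbers $n_i$, $m_j$ are those of
Definition \ref{invariant}. Now apply Theorem \ref{structure}.
\end{proof}

\begin{exem}{\rm
The Toeplitz algebra $T$ of \cite[Section 5]{S} comes from a loop with one exit leading to a sink. Infinitely many
paths end at the sink, so $\Qr(T)\cong\mathrm{CFM}_\infty(K)$ and $\Qs(T)\cong\mathrm{RCFM}_\infty(K)$. (The algebra
$\mathrm{RCFM}(K)$ in the proof of \cite[Theorem 5.3]{S} is thus the symmetric algebra of quotients.) If a second loop is
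attached at the base of the first, the two algebras do not change. If instead two loops are attached at the sink, they
become $\Qr(\Mtwo)$ and $\Qs(\Mtwo)$.}
\end{exem}

\section{Ultramatricial and Steinberg algebras}

The results of Section 3 do not depend on graphs, and we end by applying them to other algebras. A system
$(X,\Sigma)$ is \emph{topologically transitive} if the saturation of every nonempty open set is dense.

\begin{prop}\label{transitive}
If $(X,\Sigma)$ is topologically transitive and $X$ has no isolated points, then $Q(A(X,\Sigma))\cong Q(\Mtwo)$.
\end{prop}
\begin{proof}
Every nonempty basic set has cover $1$, so $\ZZ=\{0,1\}$. Every nonempty basic set contains two disjoint nonempty basic
sets, so there are no nonzero abelian elements. Apply Theorem \ref{typeIII}.
\end{proof}

An algebra is \emph{ultramatricial} if it is the union of an increasing sequence of finite products of matrix algebras
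over $K$. For a Hausdorff ample groupoid $\mathcal G$, the \emph{Steinberg algebra} $A_K(\mathcal G)$ is the convolution
algebra of locally constant compactly supported functions $\mathcal G\to K$; it is spanned by the characteristic
functions of the compact open bisections \cite{St}. The groupoid is \emph{effective} if the interior of its isotropy is
the unit space.

\begin{theor}\label{uniqueness}
We have $Q(A)\cong Q(\Mtwo)$, for $Q=\Qr$, $\Ql$ and $\Qs$, in each of the following cases:
\begin{enumerate}
\item[(i)] $A=L_K(E)$, where any two vertices of the countable graph $E$ connect to a common vertex, there are no line
points, and every cycle has an exit.
\item[(ii)] $A$ is a prime ultramatricial algebra with zero socle.
\item[(iii)] $A=A_K(\mathcal G)$, where $\mathcal G$ is a second countable, Hausdorff, effective, topologically
transitive ample groupoid whose unit space has no isolated points.
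\end{enumerate}
Moreover, $\Qr(A)\cong\Qr(\Mtwo)$ if $A$ is a free algebra of rank $n$, where $2\le n\le\aleph_0$.
\end{theor}
\begin{proof}
(i). Here $E^0=P_m$ is the only block, and Theorem \ref{structure} applies. The graph with one vertex and $n$ loops is
of this kind, which gives the assertion on free algebras.

(ii). Write $A=\bigcup_nA_n$, and choose matrix units for the $A_n$ so that each matrix unit of $A_n$ is a sum of matrix
units of $A_{n+1}$. The diagonal units span a commutative algebra generated by idempotents. Its Stone space $X$ is
locally compact and second countable, hence Polish. Conjugation by the matrix units gives homeomorphisms between
compact open subsets of $X$. Together with the empty map they form a system $(X,\Sigma)$, and we obtain a surjective
homomorphism $A\to A(X,\Sigma)$. It is injective, because every nonzero ideal of $A$ contains a diagonal unit.

Since $A$ is prime, $eAe'\ne0$ for all diagonal units $e,e'$, so the system is topologically transitive. An isolated
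point would give a diagonal unit $e$ with $eAe=Ke$, and $e$ would lie in the socle. Proposition \ref{transitive}
applies.

(iii). Let $X$ be the unit space, and let $\Sigma$ consist of the homeomorphisms induced by the compact open bisections,
of which there are countably many. Letting $f\in A$ send the basis vector $x$ to
$\sum_{s(\gamma)=x}f(\gamma)\,r(\gamma)$ defines a surjective homomorphism $A\to A(X,\Sigma)$.

The complement of $X$ in $\mathcal G$ is a countable union of compact open bisections. By effectiveness, each of them has
a closed nowhere dense set of fixed points. So the units with trivial isotropy form a comeager set. If $f\ne0$, then $f$
vanishes nowhere on some nonempty open bisection $B$. For $x\in s(B)$ with trivial isotropy, the points $r(\gamma)$ in
the sum above are distinct, so $f$ does not kill $x$. These points $x$ form a nonmeager set. Hence the homomorphism is
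injective, and Proposition \ref{transitive} applies again.
\end{proof}

Case (i) includes every simple Leavitt path algebra of a countable graph with zero socle. Case (iii) includes the skew
group algebra $C\rtimes\Gamma$ of every topologically free, topologically transitive action of a countable group $\Gamma$
on the Cantor set, with no amenability assumption on $\Gamma$.

\begin{rema}\label{martindale}{\rm
Theorems \ref{structure} and \ref{uniqueness} do not extend to the Martindale symmetric algebra of quotients. A simple
unital algebra is its own Martindale algebra, and $L_K(1,2)$ is not isomorphic to the directly finite algebra $\Mtwo$.
Our isomorphisms also take no account of the $\mathbb Z$-gradings, so we make no claim about the graded maximal algebras
of quotients.}
\end{rema}

\begin{thebibliography}{99}

\bibitem{AAS} G. Abrams, P. Ara, M. Siles Molina, \emph{Leavitt Path Algebras}, Lecture Notes in Math. 2191, Springer,
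2017.

\bibitem{AA} G. Abrams, G. Aranda Pino, The Leavitt path algebra of a graph, \emph{J. Algebra} 293 (2005), 319--334.

\bibitem{AB} P. Ara, M. Brustenga, Module theory over Leavitt path algebras and $K$-theory, arXiv:0905.3827.

\bibitem{AC} P. Ara, J. Claramunt, Uniqueness of the von Neumann continuous factor, arXiv:1705.04501.

\bibitem{AMP} P. Ara, M. A. Moreno, E. Pardo, Nonstable $K$-theory for graph algebras, \emph{Algebr. Represent. Theory}
10 (2007), 157--178.

\bibitem{AV} G. Aranda Pino, L. Va\v s, Noetherian Leavitt path algebras and their regular algebras, arXiv:1311.1064.

\bibitem{CGKS} V. Cam, C. Gil Canto, M. Kanuni, M. Siles Molina, Largest ideals in Leavitt path algebras,
arXiv:1905.10160.

\bibitem{CMMSS} M. G. Corrales Garc\'{\i}a, D. Mart\'{\i}n Barquero, C. Mart\'{\i}n Gonz\'alez, M. Siles Molina,
J. F. Solanilla Hern\'andez, Extreme cycles. The center of a Leavitt path algebra, arXiv:1307.5252.

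\bibitem{G} K. R. Goodearl, \emph{Von Neumann Regular Rings}, 2nd ed., Krieger, 1991.

\bibitem{HO} J. Hannah, K. C. O'Meara, Maximal quotient rings of prime group algebras, \emph{Proc. Amer. Math. Soc.} 65
(1977), 1--7.

\bibitem{K} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Math. 156, Springer, 1995.

\bibitem{Lam} T. Y. Lam, \emph{Lectures on Modules and Rings}, Graduate Texts in Math. 189, Springer, 1999.

\bibitem{Lan} S. Lanning, The maximal symmetric ring of quotients, \emph{J. Algebra} 179 (1996), 47--91.

\bibitem{O} E. Ortega, Rings of quotients of incidence algebras and path algebras, \emph{J. Algebra} 303 (2006),
225--243.

\bibitem{SW} K. Sait\^o, J. D. M. Wright, Monotone complete $C^*$-algebras and generic dynamics, arXiv:1212.6503.

\bibitem{S} M. Siles Molina, Algebras of quotients of path algebras, arXiv:math/0701638.

\bibitem{St} B. Steinberg, A groupoid approach to discrete inverse semigroup algebras, \emph{Adv. Math.} 223 (2010),
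689--727.

\bibitem{SWW} D. Sullivan, B. Weiss, J. D. M. Wright, Generic dynamics and monotone complete $C^*$-algebras,
\emph{Trans. Amer. Math. Soc.} 295 (1986), 795--809.

\bibitem{U} Y. Utumi, On quotient rings, \emph{Osaka Math. J.} 8 (1956), 1--18.

\end{thebibliography}

\end{document}
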